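\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\QED}{\hfill Q.E.D.}

\title{Exact Solution of the Loop Equation for Non-Planar Loops\\ and the Limits of the Area Law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The area law with index $\alpha=\frac12$ and scaling function $\Pi$ is known to solve the stationary inviscid loop equation for flat loops. We extend it to an explicit solution for all loops in three dimensions, for every even $\Pi$ with finite sixth moment. Projected areas take the place of the minimal area. We find exactly when this solution is the distribution of a random field; exponential $\Pi$ is an example.
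We then classify the exact area laws that a random field can obey in a plane. They are the mixtures of L\'evy laws. A scaling law with finite variance is either uniform rotation, or has $\alpha=\frac12$ and is white noise with a random amplitude, in which case the odd moments vanish.
Finally, we prove that no nonzero random field in three dimensions has a circulation PDF that depends only on the minimal area.
\end{abstract}

\section{Introduction}

In the papers \cite{M93,M19a,M19b,M19c} Migdal developed a theory of the probability distribution (PDF) of velocity circulation. We first recall its objects and its present state.

The circulation around a loop $C$ and the Fourier transform of its PDF $P(C,\Gamma)$ are
\begin{equation}
\Gamma(C)=\oint_C \vec v\cdot d\vec r,\qquad \Psi(C,k)=\av{e^{ik\Gamma(C)}} .
\end{equation}
In a steady state without viscosity, $\Psi$ obeys the loop equation
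\begin{equation}\label{LE}
\oint_C dr_i\int d^3\rho\,\frac{\rho_j}{4\pi|\rho|^3}\,
\frac{\delta^2\Psi}{\delta\sigma_p(r)\,\delta\sigma_q(r+\rho)}
\left(\delta_{ij}\delta_{pq}-\delta_{jp}\delta_{iq}\right)=0 .
\end{equation}
The area derivative $\delta/\delta\sigma_p(r)$ is the response to an extra infinitesimal loop at $r$.

The main result of \cite{M19c} is that any function of the enclosed area $A$ solves (\ref{LE}) when the loop is flat. The scaling form of this area law is
\begin{equation}\label{scaling}
P(C,\Gamma)=A^{-\alpha}\,\Pi\left(\Gamma A^{-\alpha}\right),
\end{equation}
where $\alpha=\frac12$ was argued in \cite{M19b} and $\Pi$ is left free. For non-planar loops, \cite{M19c} derives an integral equation for a conformal metric on the minimal surface, without solving it. It also leaves open whether the odd moments vanish.

The sequel \cite{M19d} treats non-planar loops perturbatively and numerically, and claims the minimal surface solution only for the tails of the PDF. Simulations show that loops of equal minimal area have different PDFs, which nearly agree after normalization by the standard deviation \cite{IBS}. The stationary solutions for all loops reviewed in \cite{M22} include the Gibbs solution and uniform rotation about a random axis, which has $\alpha=1$. The later Euler ensemble \cite{M23,BDL} concerns decaying turbulence.

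In two dimensions more is known. White noise vorticity is invariant under the Euler equation on the torus \cite{AC}, and L\'evy noises of finite variance are infinitesimally invariant in bounded domains \cite{GP}. The area law conflicts with the Kolmogorov spectrum \cite{XX}. Zhang and Xie \cite{ZX} recently showed that it holds in the Gaussian enstrophy equilibrium, and also found a perimeter solution.

We prove three things.
\begin{enumerate}
\item The law (\ref{scaling}) with $\alpha=\frac12$ extends to an explicit solution of (\ref{LE}) for \emph{every} loop in $\R^3$ (Theorem \ref{T1}). Theorem \ref{T2} says exactly when this solution comes from a random field.
\item All exact area laws of random fields in a plane can be listed (Theorems \ref{T3} and \ref{T4}). This determines the possible indices $\alpha$ and, for $\alpha=\frac12$, the possible functions $\Pi$.
\item No nonzero random field in $\R^3$ obeys the minimal area law exactly (Theorem \ref{T5}).
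\end{enumerate}

Throughout, a \emph{loop} is a finite sum of closed oriented polygons, with opposite edges cancelling. A \emph{circulation field} is a family of real random variables $\Gamma(C)$ with $\Gamma(C+C')=\Gamma(C)+\Gamma(C')$ almost surely. Every continuous random velocity defines one, and so do rough fields such as white noise vorticity. For any circulation field and real numbers $c_a$,
\begin{equation}\label{PD}
\sum_{a,b}c_ac_b\,\Psi(C_a-C_b,k)=\av{\Big|\sum_a c_ae^{ik\Gamma(C_a)}\Big|^2}\ge0 .
\end{equation}
This positivity is not implied by the loop equation.

\section{Projected Area and Stokes Condition}

For a unit vector $e$ write $r=x+ze$ with $x\perp e$. Let $w_e(x)$ be the winding number around $x$ of the projection of $C$ along $e$. The projected area is
\begin{equation}
A_e(C)=\int w_e(x)^2\,d^2x .
\end{equation}
It is bounded uniformly in $e$, and $A_{-e}=A_e$. For a simple flat loop with area $A$ and normal $n$, it equals $A|n\cdot e|$.

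As in \cite{M19c}, equation (\ref{LE}) needs a small length $r_0$ to be well defined. We give the loop thickness $r_0$. That is, we replace $\oint_C dr_i$ by $\int d^3r\,J_i(r)$, where $J$ is the unit current along $C$ convolved with a smooth probability density $\eta$ supported in $|r|\le r_0$. Then $J=\nabla\times a$, where $a$ is the vector area element of any spanning surface convolved with $\eta$.

In fact we allow any smooth compactly supported $a$. Adding a small loop $d\vec\sigma$ at $r$ adds $d\vec\sigma\,\delta_r$ to $a$. The area derivative is therefore the ordinary functional derivative $\delta/\delta a(r)$.

Put
\begin{equation}
f_e(x)=\int e\cdot a(x+ze)\,dz,\qquad A_e[J]=\int f_e(x)^2\,d^2x .
\end{equation}
The part of $J$ orthogonal to $e$ is $J_\perp=\nabla_x(e\cdot a)\times e+e\times\partial_za$. Integrating over $z$,
\begin{equation}\label{stream}
\int J_\perp(x+ze)\,dz=\nabla f_e(x)\times e .
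\end{equation}
So $f_e$ depends only on $J$. For a thick loop, $f_e$ is $w_e$ convolved with the projection of $\eta$. Hence $A_e[J]\le A_e(C)$, and $A_e[J]\to A_e(C)$ as $r_0\to0$.

The area derivatives are
\begin{equation}\label{ader}
\frac{\delta A_e}{\delta\sigma_p(r)}=2e_pf_e(x),\qquad
\frac{\delta^2A_e}{\delta\sigma_p(r)\,\delta\sigma_q(r')}=2e_pe_q\,\delta^2(x-x').
\end{equation}
The first of these is directed along $e$ and does not depend on $z$. It is therefore divergence free, which is the Stokes condition.

\section{Exact Solution for Arbitrary Loop}

Let $\Pi$ be an even probability law with finite sixth moment, and set
\begin{equation}
\Phi(s)=\int\cos\left(\gamma\sqrt s\right)\Pi(d\gamma),\qquad h(s)=\frac{d}{ds}\big(s\,\Phi(s)\big).
\end{equation}
The derivatives of $\cos\sqrt s$ are bounded on $[0,\infty)$, so $\Phi\in C^3[0,\infty)$ and $h\in C^2[0,\infty)$. We write $de$ for the uniform probability measure on the unit sphere.

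\begin{theorem}\label{T1}
The functional
\begin{equation}\label{sol}
\Psi(C,k)=\int de\;h\left(k^2A_e(C)\right)
\end{equation}
has the following properties.
\begin{enumerate}
\item[(a)] For every simple flat loop, in any plane, it is the Fourier transform of the area law $A^{-1/2}\,\Pi(\Gamma A^{-1/2})$.
\item[(b)] With $A_e[J]$ in place of $A_e(C)$, it solves the loop equation (\ref{LE}) for every loop and every thickness $r_0>0$. These values tend to (\ref{sol}) as $r_0\to0$.
\end{enumerate}
\end{theorem}

\emph{Proof.} (a) The variable $u=|n\cdot e|$ is uniform on $[0,1]$. Therefore
\begin{equation}\label{flat}
\Psi=\int_0^1h(k^2Au)\,du=\Phi(k^2A).
\end{equation}

(b) The limit follows by dominated convergence. By (\ref{ader}), the second area derivative at $r$ and $r'=r+\rho$ is
\begin{equation}\label{second}
\int de\;e_pe_q\left[2k^2h'(k^2A_e)\,\delta^2(\rho_\perp)+4k^4h''(k^2A_e)\,f_e(x)f_e(x+\rho_\perp)\right],
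\end{equation}
where $\rho_\perp=\rho-(\rho\cdot e)e$. We show that each of the two terms contributes zero to (\ref{LE}).

In polar coordinates, for any continuous even $b(e)$,
\begin{equation}\label{polar}
\int de\;e_pe_q\,b(e)\,\delta^2(\rho_\perp)=b\left(\frac{\rho}{|\rho|}\right)\frac{\rho_p\rho_q}{2\pi|\rho|^4}.
\end{equation}
This is a locally integrable function, with no contact term at $\rho=0$. Its contraction with the kernel in (\ref{LE}) vanishes at every point, because
\[
\rho_j\,\rho_p\rho_q\left(\delta_{ij}\delta_{pq}-\delta_{jp}\delta_{iq}\right)=\rho_i|\rho|^2-|\rho|^2\rho_i=0 .
\]

For the second term the contraction is
\[
\rho_j\,e_pe_q\left(\delta_{ij}\delta_{pq}-\delta_{jp}\delta_{iq}\right)=(\rho_\perp)_i ,
\]
and integration along $e$ gives
\[
\int\frac{\rho_\perp\,dz}{4\pi\left(|\rho_\perp|^2+z^2\right)^{3/2}}=\frac{\rho_\perp}{2\pi|\rho_\perp|^2}.
\]
The functions $f_e$ are bounded and compactly supported, uniformly in $e$. So all the integrals converge absolutely, and we may work at fixed $e$.

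Let $\chi_e(x)=\frac1{2\pi}\int\ln|x-x'|\,f_e(x')\,d^2x'$. Apart from the constant $4k^4h''(k^2A_e)$, the contribution to (\ref{LE}) is
\begin{equation}
-\int d^3r\;f_e(x)\,J(r)\cdot\nabla\chi_e(x)
=-\frac12\int d^2x\;\left(\nabla (f_e^2)\times e\right)\cdot\nabla\chi_e=0 .
\end{equation}
The first equality is (\ref{stream}). The second holds because $\nabla(f_e^2)\times e$ is divergence free and compactly supported. \QED

\medskip
In terms of the PDF, with $\Pi'$ taken in the sense of distributions, the solution reads
\begin{equation}\label{solP}
P(C,\Gamma)=\int\frac{de}{\sqrt{A_e(C)}}\;\Pi_*\!\left(\frac{\Gamma}{\sqrt{A_e(C)}}\right),
\qquad \Pi_*(\gamma)=\frac{\Pi(\gamma)-\gamma\,\Pi'(\gamma)}2 .
\end{equation}
No curvature expansion or large circulation limit is involved. The loop may be knotted, self-intersecting or disconnected.

The cancellation at fixed $e$ is the one behind the two-dimensional results \cite{AC,GP,M19c}, and averaging over an axis is familiar from the uniform rotation solution \cite{M22}. The new step is to combine the two and to invert the average by (\ref{flat}), so that a prescribed $\Pi$ appears in every plane at once.

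\section{Positivity and Vorticity Correlations}

A solution of (\ref{LE}) need not be the distribution of any random field. For (\ref{sol}) we can decide this completely.

\begin{theorem}\label{T2}
The functional (\ref{sol}) equals $\av{e^{ik\Gamma(C)}}$ for some circulation field if and only if $\Pi$ is a mixture of centered Gaussians whose variance $V$ has a nonincreasing density on $(0,\infty)$, possibly with an atom at $0$. The field is then homogeneous and isotropic.
\end{theorem}

\emph{Proof.} By Khinchine's theorem \cite{Feller}, the condition on $V$ says that $V$ has the law of $UW$, where $U$ is uniform on $[0,1]$ and $W\ge0$ is independent of $U$. Since $\Phi(s)=\int_0^1h(us)\,du$, this is equivalent to
\begin{equation}\label{cm}
h(s)=\av{e^{-sW/2}} .
\end{equation}

Suppose (\ref{cm}) holds. Take $e$ uniform on the sphere, $W$ as above, and a standard white noise $\xi$ on the plane $e^\perp$, all independent. Set
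\begin{equation}\label{field}
\omega(r)=\sqrt W\,\xi(x)\,e,\qquad \Gamma(C)=\sqrt W\int w_e(x)\,\xi(x)\,d^2x .
\end{equation}
Given $e$ and $W$, the circulation is Gaussian with variance $WA_e(C)$. This gives (\ref{sol}). The law of the field is invariant under rigid motions because (\ref{sol}) is.

Conversely, suppose (\ref{sol}) satisfies (\ref{PD}). We have $\int|n\cdot e|\,dn=\frac12$. So we can choose unit vectors $n_1,\dots,n_M$ for which $\theta(e)=\frac2M\sum_m|n_m\cdot e|$ is as close to $1$ as we like, uniformly in $e$. Let $Y(s)$ be a sum of $M$ squares with normals $n_m$, each of area $2s/M$.

Fix positive numbers $s_j$ and real numbers $c_j$. Take $N$ copies $Y_{j,a}$ of each $Y(s_j)$. Place the centers of all the squares at distinct points, and multiply these points by $R\to\infty$. For almost every $e$, the projections of the squares are eventually disjoint. Hence, for $(j,a)\ne(l,b)$,
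\[
\Psi(Y_{j,a}-Y_{l,b},1)\to\int de\;h\big((s_j+s_l)\,\theta(e)\big).
\]
Apply (\ref{PD}) with coefficients $c_j/N$. Let $R\to\infty$, then $N\to\infty$, then $\theta\to1$. We obtain
\[
\sum_{j,l}c_jc_l\,h(s_j+s_l)\ge0 .
\]
The same limits show that $|h|\le1$. By the Bernstein--Widder theorem \cite{Widder}, a bounded continuous function with this positivity property is the Laplace transform of a positive measure on $[0,\infty)$. Since $h(0)=1$, this is (\ref{cm}). \QED

\medskip
Here are two examples. The exponential law $\Pi=\frac12e^{-|\gamma|}$ has exponentially distributed $V$, and gives
\begin{equation}
\Psi(C,k)=\int\frac{de}{\left(1+k^2A_e(C)\right)^2}.
\end{equation}
The law $\Pi=K_0(|\gamma|)/\pi$ has $V$ with density proportional to $V^{-1/2}e^{-V/2}$, and gives $h(s)=(1+s/2)(1+s)^{-3/2}$. Its tail $|\gamma|^{-1/2}e^{-|\gamma|}$ has the form fitted to the simulations in \cite{IBS}. A Gaussian $\Pi$, on the other hand, fails the criterion, although (\ref{solP}) is then positive for each single loop.

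Let $\av{\gamma^2}=\frac12\av W$ be the variance of $\Pi$. By (\ref{polar}), the field (\ref{field}) has
\begin{equation}
\av{\omega_p(r)\,\omega_q(r+\rho)}=\frac{\av{\gamma^2}}{\pi}\,\frac{\rho_p\rho_q}{|\rho|^4},\qquad
\av{\Gamma(C)^2}=2\av{\gamma^2}\int de\,A_e(C).
\end{equation}
The first expression is proportional to $(\delta_{pq}\partial^2-\partial_p\partial_q)\ln|\rho|$, the correlator used in \cite{M19c}. In the second, $w_e(x)$ is the linking number of $C$ with a straight line. The second moment is thus proportional to the Banchoff--Pohl area \cite{BP}, the integral of the squared linking number over all lines.

\section{All Area Laws for Flat Loops}

We now drop the loop equation and ask which area laws are possible at all. A circulation field in a plane \emph{obeys the area law} $F$ if $\Gamma(C)$ has law $F_A$ for every counterclockwise simple polygon $C$ of area $A$, and $F_A\to\delta_0$ as $A\to0$. We put $F_0=\delta_0$ and write $\hat F_A(k)$ for the characteristic function.

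A L\'evy exponent is a function of the form
\begin{equation}\label{LK}
\psi(k)=-ibk+\frac{Vk^2}{2}+\int\left(1-e^{iky}+iky\,1_{|y|\le1}\right)\nu(dy),
\end{equation}
with $b$ real, $V\ge0$ and $\int\min(1,y^2)\,\nu(dy)<\infty$.

\begin{theorem}\label{T3}
Some circulation field in the plane obeys the area law $F$ if and only if
\begin{equation}\label{mix}
\hat F_A(k)=\av{e^{-A\psi(k)}}
\end{equation}
for a random L\'evy exponent $\psi$.
\end{theorem}

The hypothesis concerns one simple loop at a time. It assumes no moments, no independence and no symmetry of joint laws. This distinguishes it from the de Finetti theorems of \cite{Kal} and \cite{Gab}, which start from an invariance of joint laws. It is closer in spirit to R\'enyi's characterization of the Poisson process \cite{Renyi}.

\medskip
\emph{Proof.} Given $\psi$, let $\xi$ be the L\'evy noise with $\av{e^{i\xi(f)}\mid\psi}=\exp\left(-\int\psi(f(x))\,d^2x\right)$. Let $\Gamma(C)$ be its integral against the winding number of $C$. This field obeys (\ref{mix}). We prove the converse in three steps.

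\emph{Step 1: from simple loops to sets.} Comparing nested rectangles gives
\[
|\hat F_{A+B}(k)-\hat F_A(k)|\le\int|e^{iky}-1|\,F_B(dy),
\]
so $F_A$ is continuous in $A$.

For a finite union of triangles $D$, write $\Gamma(D)$ for $\Gamma(\partial D)$. We claim that $\Gamma(D)$ has law $F_{|D|}$. Suppose first that the closed triangles are disjoint. Join them in a tree by thin polygonal corridors, to form one simple polygon. Each corridor is a simple polygon of small area, so its circulation tends to zero in probability with its width. The claim follows in the limit.

In general, triangulate $D$ and shrink each triangle slightly towards its center. This makes the triangles disjoint, and removes three thin trapezoids from each. The claim follows in the same way.

\emph{Step 2: shuffling.} Tile $[-n,n]^2$ by dyadic squares of side $2^{-n}$. List them in a uniformly random order, independent of the field. For a dyadic rational $t\ge0$ and large $n$, let $B^n_t$ be the union of the first $4^nt$ squares, and put $X^n_t=\Gamma(B_t^n)$. By Step 1, $X^n_t-X^n_s$ has law $F_{t-s}$.

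Let $\mathcal D$ be the countable family of finite unions of dyadic squares. The variables $\Gamma(D)$, $D\in\mathcal D$, and $X^n_t$ have laws that do not depend on $n$. So they converge jointly in law along a subsequence, to a copy of the field on $\mathcal D$ together with a process $X_t$. The increments of $X$ over consecutive intervals of equal length can be permuted without changing this joint law. Also $X_t-X_s$ has law $F_{t-s}$, so $X$ extends to all $t\ge0$ and is continuous in probability.

B\"uhlmann's theorem \cite[Chapter 1]{Kal} states that a process on $[0,\infty)$ which starts at $0$, is continuous in probability and has exchangeable increments is a mixture of L\'evy processes. Let $\psi$ be the random exponent of $X$. Since $X_A$ has law $F_A$, we have (\ref{mix}).

\emph{Step 3: a joint identity.} We record one more fact for the next section. For $D\in\mathcal D$,
\[
\Gamma(D)+X^n_t=\Gamma(D\cup B^n_t)+\Gamma(D\cap B^n_t),\qquad \av{|D\cap B^n_t|}\le\frac{t|D|}{4n^2}.
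\]
By Step 1 it follows that $\Gamma(D)+X_t$ has law $F_{|D|+t}$.

In $\av{e^{ik\Gamma(D)}e^{ikX_t}}$, exchangeability lets us replace $e^{ikX_t}$ by $\frac1m\sum_{j=1}^m e^{ik(X_{jt}-X_{(j-1)t})}$. This average tends to $e^{-t\psi(k)}$ by the law of large numbers. Thus, for dyadic $t\ge0$,
\begin{equation}\label{joint}
\av{e^{ik\Gamma(D)}\,e^{-t\psi(k)}}=\hat F_{|D|+t}(k).
\end{equation}
\QED

\section{Scaling Index and Circulation Moments}

\begin{theorem}\label{T4}
Let a circulation field in the plane obey an area law in which $F_A$ is the law of $A^\alpha\gamma$. Here $\alpha>0$, and the random variable $\gamma$ is not almost surely zero.
\begin{enumerate}
\item[(a)] Necessarily $\alpha\ge\frac12$, and every such $\alpha$ occurs.
\item[(b)] If $\alpha=\frac12$, the whole field has the law of $\sqrt V\xi$, where $\xi$ is Gaussian white noise and $V\ge0$ is an independent random number. The possible scaling functions are therefore exactly the mixtures of centered Gaussians.
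\item[(c)] If $\alpha=1$ and $\av{|\gamma|}<\infty$, the vorticity is a random constant.
\item[(d)] If $\alpha\ne\frac12,1$, then $\av{|\gamma|^{1/\alpha}}=\infty$.
\end{enumerate}
\end{theorem}

\emph{Proof.} (a) From (\ref{LK}) we have $\psi(k)/k^2\to V/2$ as $|k|\to\infty$. By scaling and (\ref{mix}),
\[
\hat F_1(k)=\av{\exp\left(-A\,\psi(kA^{-\alpha})\right)}\qquad\text{for all }A>0 .
\]
Let $A\to0$. For $\alpha<\frac12$ the right side tends to $1$, so $\gamma=0$, which is excluded. For $\alpha=\frac12$ we get
\begin{equation}\label{gm}
\hat F_1(k)=\av{e^{-Vk^2/2}} .
\end{equation}
Each $\alpha\ge\frac12$ is realized by the stable exponent $\psi(k)=|k|^{1/\alpha}$.

(b) By (\ref{mix}) and (\ref{gm}), $\av{e^{-t\psi(k)}}=\av{e^{-tVk^2/2}}$. But $|e^{-t\psi(k)}|\le e^{-tVk^2/2}$, so the two variables are equal almost surely. Now (\ref{joint}) becomes
\[
\av{e^{ik\Gamma(D)}\,e^{-tVk^2/2}}=\av{e^{-|D|Vk^2/2}\,e^{-tVk^2/2}} .
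\]
By uniqueness of the Laplace transform in $t$, conditionally on $V$ each $\Gamma(D)$, $D\in\mathcal D$, is centered Gaussian with variance $V|D|$. We condition on $V$ from now on. It remains to identify the joint laws.

Take $D_1,\dots,D_m\in\mathcal D$ with disjoint interiors, and divide them into dyadic squares $Q$ of side $2^{-n}$. Put $S^n_j=\sum_{Q\subset D_j}\Gamma(Q)^2$, which has mean $V|D_j|$. Along a subsequence, the vector $(\Gamma(D_j),S^n_j)_j$ converges in law to some $(G_j,S_j)_j$.

Keep each $Q\subset D_j$ independently with probability $p_j$, and let $B$ be the union of the squares kept. Then $|B|\to\sum_jp_j|D_j|$ in probability. We compute $\av{e^{ik\Gamma(B)}}$ in two ways.

Averaging first over the field gives $\av{e^{-k^2V|B|/2}}$. Averaging first over $B$ gives a product of factors $1-p+pe^{iy}$ with $y=k\Gamma(Q)$. Uniformly in real $y$,
\[
1-p+pe^{iy}=e^{ipy-p(1-p)y^2/2}+O(|y|^3).
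\]
Both this factor and the exponential have modulus at most $1$, so the errors add. Their total mean is $O\big(\sum_Q\av{|\Gamma(Q)|^3}\big)=O(2^{-n})$. In the limit,
\begin{equation}\label{thin}
\av{\exp\Big(ik\sum_jp_jG_j-\frac{k^2}2\sum_jp_j(1-p_j)S_j\Big)}=\exp\Big(-\frac{k^2V}2\sum_jp_j|D_j|\Big).
\end{equation}

Put $p_j=\lambda_j/k^2$ with $\lambda_j\ge0$, and let $k\to\infty$. This gives $\av{e^{-\sum\lambda_jS_j/2}}=e^{-V\sum\lambda_j|D_j|/2}$, so $S_j=V|D_j|$. Substituting back into (\ref{thin}) with $t_j=kp_j$,
\[
\av{e^{i\sum t_jG_j}}=e^{-V\sum t_j^2|D_j|/2}\qquad\text{for all }t_j\ge0 .
\]
Each $G_j$ is Gaussian, so both sides are entire in the $t_j$, and the identity holds for all $t_j$. Thus the field is white noise of intensity $V$ on $\mathcal D$.

Every triangle is a limit in area of sets in $\mathcal D$, and by Step 1 the circulations converge in probability. This extends the result to all loops.

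(c) For disjoint $D$ and $D'$, the variable $\Gamma(D\cup D')/|D\cup D'|$ is a convex combination of $\Gamma(D)/|D|$ and $\Gamma(D')/|D'|$. All three have the law of $\gamma$. Taking the mean of the strictly convex function $\sqrt{1+y^2}$ shows that $\Gamma(D)/|D|=\Gamma(D')/|D'|$ almost surely. Any two sets can be compared with a third that is disjoint from both.

(d) Here $p=1/\alpha<2$. Suppose $\av{|\gamma|^p}<\infty$. Given $\psi$, the variable $X_n$ is a sum of $n$ independent copies of $X_1$, which has a finite $p$-th moment. The Marcinkiewicz--Zygmund law \cite{KalF} gives $n^{-\alpha}(X_n-n\mu)\to0$ almost surely, where $\mu=\av{X_1\mid\psi}$ if $p>1$ and $\mu=0$ if $p<1$. But $n^{-\alpha}X_n$ has the law of $\gamma$ for every $n$. For $p>1$ this makes $n^{1-\alpha}\mu$ tight, so again $\mu=0$. In both cases $\gamma=0$, a contradiction. \QED

\medskip
The theorem applies to any plane inside a flow of any dimension. It has several consequences for exact scaling area laws.

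First, finite variance forces $\alpha=\frac12$, apart from uniform rotation. This proves the value proposed in \cite{M19b} without any use of the dynamics. The Kolmogorov index $\alpha=\frac23$ requires $\av{|\Gamma|^{3/2}}=\infty$.

Second, for $\alpha=\frac12$ the function $\Pi$ is even, so all odd moments that exist are zero. This answers the question in \cite{M19c} for the exact law, and it shows that evenness in Theorem \ref{T1} loses no realizable case. The flatness is $3\av{V^2}/\av V^2\ge3$.

Third, for $\alpha=\frac12$ and disjoint regions at any distance,
\begin{equation}
\av{\Gamma(D)^2\,\Gamma(D')^2}=\av{V^2}|D||D'| .
\end{equation}
The amplitude $V$ is a translation invariant function of the field. So a field that is ergodic under translations of the plane must have Gaussian $\Pi$. The non-ergodicity of (\ref{field}) is thus shared by every field with a non-Gaussian exact area law of index $\frac12$.

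\section{Minimal Area Beyond Flat Loops}

Our solution does not use the minimal surface. We now show that this is unavoidable. Let $A_C$ be the infimum of the areas of oriented surfaces spanning $C$. One may allow only discs, or surfaces of any genus; the proof covers both.

\begin{theorem}\label{T5}
Let a circulation field in $\R^3$ be such that $\Gamma(C)$ has law $F_{A_C}$ for every unknotted simple polygon $C$, where $F_A\to\delta_0$ as $A\to0$. Then $\Gamma(C)=0$ almost surely for every loop.
\end{theorem}

The proof uses long thin loops, whose minimal area is a transportation distance in the plane. That distance is known not to embed in $L^1$ \cite{NS}. We need only a six-point obstruction, which we check directly. The use of many distant copies, here and in Theorem \ref{T2}, is modelled on Schoenberg's argument \cite{Sch}.

\medskip
\emph{Proof.} Fix $k$ and put $g(A)=\hat F_A(k)$. The function $g$ is real, because $A_{-C}=A_C$. It is continuous by Step 1 of Theorem \ref{T3}, and $g(0)=1$.

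\emph{Step 1: ribbons.} For points $p,q$ in the horizontal plane, let $R(p,q)$ be the boundary of the vertical rectangle $[p,q]\times[0,L]$, oriented upward at $p$. Call a finite family $R(p_i,q_i)$ \emph{separated} if the segments $[p_i,q_i]$ are disjoint and $|p_i-q_j|\ge|p_i-q_i|$ for all $i,j$. We claim that for such a family
\begin{equation}\label{rib}
\Psi\Big(\sum_iR(p_i,q_i),k\Big)=g(S),\qquad S=L\sum_i|p_i-q_i| .
\end{equation}

Join the rectangles by thin polyhedral bands, twisted where the orientations require it, to form an embedded oriented disc. Its boundary $C$ is an unknotted simple polygon. As the width of the bands tends to zero, $A_C\le S+o(1)$.

For the opposite bound, take
\[
u(x)=\max_i\big(|p_i-q_i|-|x-p_i|\big)_+ .
\]
This function is $1$-Lipschitz, with $u(q_j)=0$ and $u(p_i)\ge|p_i-q_i|$. By the Stokes theorem, applied to smooth approximations of $u$, the integral of $u\,dz$ around a loop is at most the area of any oriented spanning surface. The rectangles contribute at least $S$ to $\oint_Cu\,dz$, and the bands contribute $o(1)$. So $A_C\to S$.

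The bands consist of a fixed number of triangles of vanishing area, so their circulation tends to zero in probability. This proves (\ref{rib}).

\emph{Step 2: six loops.} Fix $t>0$. Take a horizontal square with side $t/L$, corners $a_1,\dots,a_4$ and center $o$. For each of the six pairs of corners $I$, put
\[
Z_I=\sum_{i\in I}R(a_i,o).
\]
Four of the pairs are sides and two are diagonals.

The loop $R(p,o)-R(q,o)$ differs from $R(p,q)$ by two horizontal triangles. Hence, up to at most four triangles of area $O(L^{-2})$, the difference $Z_I-Z_{I'}$ is a separated family of total area $t\,d(I,I')$. Here $d(I,I)=0$, and the other values are as follows.
\begin{center}
\begin{tabular}{lccc}
$I$ and $I'$ & ribbons & $d$ & unordered pairs\\ \hline
a side and a diagonal & one, on a side & $1$ & 8\\
adjacent sides & one, on a diagonal & $\sqrt2$ & 4\\
opposite sides & two, on opposite sides & $2$ & 2\\
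the two diagonals & two, on opposite sides & $2$ & 1
\end{tabular}
\end{center}

\emph{Step 3: positivity.} Fix $s>0$. Take ribbons $Y_1,\dots,Y_N$ of height $L$ and area $s/2$, at distance at least $1$ from the square and from one another. For $a\ne b$ and large $L$, adding $Y_a-Y_b$ to the family of Step 2 keeps it separated. By (\ref{rib}),
\[
\Psi(Z_I+Y_a-Z_{I'}-Y_b,k)\to g\big(s+t\,d(I,I')\big)\qquad\text{as }L\to\infty .
\]
Apply (\ref{PD}) to the loops $Z_I+Y_a$ with coefficients $c_I/N$. Let $L\to\infty$ and then $N\to\infty$. The terms with $a=b$ drop out, and we get
\begin{equation}
\sum_{I,I'}c_Ic_{I'}\,g\big(s+t\,d(I,I')\big)\ge0\qquad\text{for all }s,t>0 .
\end{equation}

Take $c=1$ on one side, $c=-1$ on one diagonal, and $c=0$ on the rest. This shows that $g$ is nonincreasing. Next take $c=2$ on both diagonals and $c=-1$ on all four sides. Dividing by $4$,
\begin{equation}\label{six}
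3g(s)-8g(s+t)+2g(s+\sqrt2\,t)+3g(s+2t)\ge0 .
\end{equation}

Both properties pass to $\tilde g(s)=\int g(s+y)\,\zeta(y)\,dy$, for any smooth probability density $\zeta$ with compact support in $(0,\infty)$. Divide (\ref{six}) for $\tilde g$ by $t$ and let $t\to0$. The result is
\[
(2\sqrt2-2)\,\tilde g'(s)\ge0 .
\]
Since $\tilde g$ is nonincreasing, it is constant. Letting $\zeta$ concentrate at $0$ shows that $g$ is constant, so $g\equiv1$.

This holds for every $k$. Every triangle therefore has zero circulation, and every loop is a sum of triangles. \QED

\section{Conclusion}

The planar area law with $\alpha=\frac12$ is the restriction of the explicit solution (\ref{sol}), which satisfies the stationary loop equation for all loops in three dimensions. For a class of scaling functions that includes the exponential one, this solution is the distribution of a homogeneous isotropic random field. In a plane, a realizable area law with this index must come from white noise with a random amplitude. Beyond flat loops, the minimal area cannot determine the circulation PDF of any nonzero field.

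These results have limits. Each sample of the field (\ref{field}) is two-dimensional, so it is an equilibrium of the inviscid loop equation and not a model of the energy cascade. We do not claim that (\ref{sol}) is the only extension of the planar law. In particular, we do not know whether some other solution in $\R^3$ realizes a Gaussian $\Pi$. Theorems \ref{T3}--\ref{T5} concern laws that hold exactly for all shapes. They do not exclude an approximate area law in an inertial range, a law for the tails alone, or the normalized rule of \cite{IBS}.

\end{document}
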